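\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dh}{\mathcal{D}^{\textup{h}}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dd}{\textup{d}}
\newcommand{\dv}{\textup{div}}
\newcommand{\dvh}{\textup{div}^{\textup{h}}}
\newcommand{\Rot}{\textup{Rot}}
\newcommand{\Tang}{\textup{Tang}}

\title{Convergent normal forms and a short proof of the
classification of regular dicritical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calsamiglia and Genzmer classified the germs of holomorphic foliations
of $(\C^2,0)$ whose first blow-up has no singular point: such a germ is
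determined by its holonomy and by finitely many coefficients of a formal
normal form. We give a short proof of this theorem and of the
realization of the invariants. It rests on one family of rational curves
and on an ordinary differential equation in its parameter space. No
formal/analytic rigidity theorem is needed, because the proof shows that
the normal forms converge, a question those authors left open. We also
correct the shape of the normal form for some exceptional choices of
coordinates.
\end{abstract}

\tableofcontents

\section{Introduction and main statements}

This paper is about the analytic classification of the germs of
holomorphic foliations of $(\C^2,0)$ that one blow-up makes regular. The
first invariant of such a germ is its {\bf holonomy}, which records the
points of the exceptional divisor that lie on a common leaf. Mattei's
theory of equisingular unfoldings \cite{M} predicts that, in
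multiplicity $n+1$, another $n(n-1)/2$ parameters are needed.

For generic germs, Ortiz-Bobadilla, Rosales-Gonz\'alez and Voronin found
formal normal forms and proved that formal equivalence implies analytic
equivalence \cite{orv}. They later gave analytic normal forms, again for
generic germs \cite{orv1}. Calsamiglia \cite{C} established
formal/analytic rigidity for the whole class. More recently, pairs made
of a generic germ of this class and a non-dicritical one have been
studied by means of local models (see \cite{JOV}).

The classification without genericity assumptions is due to Calsamiglia
and Genzmer \cite[Theorems 9, 10 and 11]{CG}. They normalize the Taylor
series by an infinite recursion and return to the analytic category
through \cite{C}. They then realize the invariants by successive
surgeries and a refinement of Grauert's theorem on neighbourhoods of
$(-1)$-curves. They ask whether their normal forms converge.

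We prove these three theorems by constructing a convergent normal form
directly. Apart from the Weierstrass theorems and the existence theorem
for differential equations, the one analytic tool is the following
special case of a theorem of Fischer and Grauert \cite{FG}: \emph{a
proper holomorphic submersion between complex manifolds whose fibres are
Riemann spheres is locally a product.}

\subsection{Invariants on the exceptional divisor.}

Let $\D(n)$ be the set of germs of multiplicity $n+1$ that are regular
after one blow-up, let $\D$ be the union of these sets, and let $E$ be
the exceptional divisor. We use the same letter for a foliation and for
its lift. The elements of $\D(0)$ are called radial. They are
linearizable by Poincar\'e's theorem, so we assume $n\geq1$. An
\emph{$E$-equivalence} is a conjugacy whose linear part is a homothety,
that is, whose lift is the identity on $E$. Any conjugacy is an
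$E$-equivalence composed with a linear map, so it is enough to classify
up to $E$-equivalence.

By the index formula \cite{CS}, $E$ is not invariant by $\F\in\D(n)$.
Hence $\F$ is given by a form
\[
R\cdot(x\dd y-y\dd x)+\omega_{n+2}+\cdots
\]
with $R$ homogeneous of degree $n$. Regularity after blow-up means that
$R$ is prime to $S=\omega_{n+2}(x\partial_x+y\partial_y)$. The zeros of
$R$ form the divisor $T=T(\F)=\sum n_ip_i$ of tangency between $\F$ and
$E$. We work in any coordinate $t=y/x$ for which $\infty\notin|T|$. We
write $t_i=t(p_i)$ and
\[
r(t)=\prod_i(t-t_i)^{n_i},\qquad \Pol=\{A\in\C[t]:\deg A<n\},
\]
and we denote by $\overline A\in\Pol$ the remainder of $A\in\C[t]$
modulo $r$.

Let $\kappa(\F)\subset\Pol$ be the line spanned by $\overline{S(1,t)}$.
Its generators are prime to $r$. This line encodes the set $\dv(\F)$ of
\cite{CG}, which consists of the divisors $\Tang(\F,\G)_{|E}$ with $\G$
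radial. Indeed, evaluating the form on a vector field with linear part
$x\partial_x+y\partial_y$ shows that these are the zero divisors of the
polynomials $S+RK$, where $K$ is an arbitrary cubic form. Thus $T$ and
$\kappa$ are invariant under $E$-equivalence. As they depend on a finite
jet, they are also invariant under formal $E$-equivalence.

First integrals at $p_i$ are always taken to be submersions vanishing at
$p_i$. The restriction $f_i$ of one of them to $E$ has a zero of order
$n_i+1$. We say that $\F$ has \emph{traces} $(f_i)$. The holonomy
$H(\F)=(h_i)$ is defined by
\[
f_i\circ h_i=f_i,\qquad h_i'(t_i)=e^{2\pi\sqrt{-1}/(n_i+1)}.
\]
It belongs to the set $\Rot(T)$ of families of germs conjugate to these
rotations. Every element of $\Rot(T)$ comes from some $(f_i)$, and it
determines each $f_i$ up to composition on the left with a local
diffeomorphism. So two foliations have the same holonomy if and only if
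they have common traces.

\subsection{Normal forms and $E$-equivalence in $\D$.}

A \emph{prepared form} is a formal expression
\[
\omega=w\,\dd t+q\,\dd x,\qquad
w=r+\sum_{k\geq1}x^kw_k(t),\qquad q=\sum_{k\geq0}x^kq_k(t),
\]
where $w_k,q_k\in\Pol$ and $q_0$ is prime to $r$. It stands for the
formal foliation of $(\C^2,0)$ defined by
\[
x^{n+2}\omega=W(x,y)(x\dd y-y\dd x)+x^{n+2}q(x,y/x)\,\dd x .
\]
Here $W=x^nw(x,y/x)$ is a formal Weierstrass polynomial in $y$ of degree
and order $n$. In the chart $(u,y)$, where $u=1/t$, one has
\[
u^{n+2}\omega=-(1+O(u))\,\dd u+O(u^4)\,\dd y .
\]
Hence a convergent prepared form defines an element of $\D(n)$ with
tangency divisor $T$ and $\kappa=\C q_0$. The line $x=0$ is its
separatrix through $\infty\in E$.

Fix $T$ and $\kappa$, and choose a generator $q_0$ of $\kappa$. Since
$q_0$ is invertible modulo $r$, the space
\[
S_k=\{\overline{Bq_0}:\deg B\leq k\}\subset\Pol,\qquad 0\leq k\leq n-1,
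\]
has dimension $k+1$. For $1\leq k\leq n-1$ choose a complement $C_k$ of
$S_k$ in $\Pol$; in particular $C_{n-1}=0$. We call
\[
\Q=q_0+xC_1+x^2C_2+\cdots+x^{n-1}C_{n-1}
\]
a \emph{slice}. It is an affine space of dimension $(n-1)(n-2)/2$. We
fix one slice for each pair $(T,\kappa)$.

\begin{thm}[Normal forms in $\D(n)$]\label{t:nf}
Every $\F\in\D(n)$ is analytically $E$-equivalent to a \textbf{convergent}
prepared form $w\,\dd t+q\,\dd x$ with $q$ in the slice $\Q$ of
$(T(\F),\kappa(\F))$. No other prepared form with $q\in\Q$, convergent
or not, is formally $E$-equivalent to $\F$.
\end{thm}

We write ${\bf c}(\F)$ for this polynomial $q$. It depends on $n(n-1)/2$
parameters, of which $n-1$ describe $\kappa$.

\begin{thm}[Invariants and moduli]\label{t:inv}
For $\F_1,\F_2\in\D(n)$ the following are equivalent:
\begin{enumerate}
\item $\F_1$ and $\F_2$ are analytically $E$-equivalent;
\item $\F_1$ and $\F_2$ are formally $E$-equivalent;
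\item $H(\F_1)=H(\F_2)$ and ${\bf c}(\F_1)={\bf c}(\F_2)$.
\end{enumerate}
Moreover, for all $T$ and $\kappa$, every element of $\Rot(T)\times\Q$
is realized. Thus the map $[\F]\mapsto(\dv(\F),H(\F))$ takes every
admissible value, and ${\bf c}$ identifies each of its fibres with
$\C^{(n-1)(n-2)/2}$.
\end{thm}

Since the first condition involves no choice, the third holds for one
choice of $t$ and of slices if and only if it holds for all.

The normal form of \cite{CG} corresponds to the \emph{monomial} choice
$q_0(0)=1$, $C_k=\langle t^{k+1},\ldots,t^{n-1}\rangle$. It reads
\begin{equation}\label{eq:CG}
W(x\dd y-y\dd x)+\Big(x^{n-1}+
\sum_{\substack{0\leq i\leq n-2,\ 0\leq j\leq n-1\\ i+j\geq n-1}}
c_{ij}x^iy^j\Big)x^3\dd x .
\end{equation}
This choice is a slice exactly when, for each $k\leq n-2$, no non-zero
element of $S_k$ vanishes to order $k+1$ at $t=0$. Equivalently, the
Wronskian of a basis of $S_k$ is non-zero at $0$. These Wronskians are
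non-zero polynomials, and translations of $t$ preserve the spaces $S_k$.
So, for any given $\F$, \emph{the monomial choice is a slice for all but
finitely many positions of the point $t=0$}. In that case Theorems
\ref{t:nf} and \ref{t:inv} give Theorems 9, 10 and 11 of \cite{CG} with
the same coefficients $c_{ij}$, and with $W$ convergent.

In \cite{CG} the form (\ref{eq:CG}) is asserted for every position of
that point. Section \ref{s:example} shows that this can fail. Allowing
other slices is what makes the statements true in every coordinate.

\subsection{Homogeneous dicritical foliations.}

Following \cite{CG}, let $\Dh(n)$ be the set of $\F\in\D(n)$ for which
$\Tang(\F,\G)$ is invariant by $\F$ for some radial $\G$. Let $\dvh(\F)$
be the set of divisors $\Tang(\F,\G)_{|E}$ given by such $\G$. For these
germs there is a second classification \cite[Theorem 4]{CG}. It is not
needed above, but one of our arguments also shortens its proof.

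\begin{thm}[Invariants in $\Dh$]\label{t:hom}
A germ $\F_2$ is analytically equivalent to $\F_1\in\Dh(n)$ if and only
if $\F_2\in\Dh(n)$ and some automorphism of $E$ conjugates $H(\F_1)$ to
$H(\F_2)$ and sends an element of $\dvh(\F_1)$ into $\dvh(\F_2)$.
\end{thm}

Several ingredients are borrowed. Lemma \ref{l:sew} is Loray's gluing
construction \cite{Lo}, performed on several discs at once; his idea is
also used in \cite{CG}. The uniqueness recursion in Proposition
\ref{p:hol} and the spaces $S_k$ come from the formal computations of
\cite{CG}, which build on \cite{orv}. Proposition \ref{p:det} uses
Moser's path method \cite{Mo}, as is usual for unfoldings \cite{M}. The
step we have not seen elsewhere in this problem is to sew once over the
$n$-dimensional space $\Pol$, and to obtain all prepared forms with
given holonomy from the differential equation (\ref{eq:ode}). This gives
convergence, realization and finite determinacy together. The equation
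is similar in spirit to Loewner's equation in conformal mapping.

Section 2 constructs prepared forms. Section 3 compares them and proves
Theorems \ref{t:nf} and \ref{t:inv}. Section 4 proves Theorem
\ref{t:hom}.

\section{Prepared forms in $\D$.}

\subsection{Sewing first integrals into a family of spheres.}

\begin{lem}\label{l:sew}
For each $i$, let $F_i(t,\lambda)$ be a holomorphic germ at
$(t_i,0)\in\C\times\C^d$ such that $f_i=F_i(\cdot,0)$ has a zero of
order $n_i+1$ at $t_i$. Then there is an integrable form
\[
\Omega=w(t,\lambda)\,\dd t+\sum_{a=1}^d\theta_a(t,\lambda)\,\dd\lambda_a
\]
with the following properties.
\begin{enumerate}
\item $w-r$ and the $\theta_a$ are holomorphic germs $(\C^d,0)\to\Pol$,
and $w(\cdot,0)=r$.
\item Near $(t_i,0)$ one has $\dd G_i=U_i\Omega$, where $U_i$ is a unit,
$G_i=F_i(\phi_i(t,\lambda),\lambda)$, and $\phi_i$ is a holomorphic germ
with $\phi_i(t,0)=t$.
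\end{enumerate}
\end{lem}

\begin{proof}
Take small disjoint closed discs $\Delta_i$ centred at the $t_i$, on
which $f_i'$ vanishes only at $t_i$. By the implicit function theorem,
the conditions
\[
f_i(v_i(z,\lambda))=F_i(z,\lambda),\qquad v_i(z,0)=z
\]
define a holomorphic function $v_i$ near $\partial\Delta_i\times\{0\}$.
For small $\lambda$, the map $v_i(\cdot,\lambda)$ embeds a fixed annulus
around $\partial\Delta_i$. From a sphere with coordinate $v$, remove the
interiors of the curves $v_i(\partial\Delta_i,\lambda)$. Sew in the
discs $\Delta_i$, with coordinate $z$, by $v=v_i(z,\lambda)$.

The resulting spheres are the fibres of a proper holomorphic submersion
onto a ball of $\C^d$. On the central fibre, $v$ and $z$ form a single
global coordinate. By \cite{FG} it extends to a fibre coordinate $t$
that identifies the family with $\mathbb P^1\times(\C^d,0)$. A M\"obius
transformation is determined by its $2$-jet at a point, and this jet is
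arbitrary. Composing $t$ with one that depends on $\lambda$, we may
therefore assume that
\begin{equation}\label{eq:inf}
1/v=1/t+O(t^{-3})\qquad\text{as }t\to\infty .
\end{equation}
On the $i$-th disc write $z=\phi_i(t,\lambda)$ and $G_i=F_i(z,\lambda)$.

Along the seams $G_i=f_i(v)$. Hence the forms $\dd v/\partial_tv$ and
$\dd G_i/\partial_tG_i$ patch to a meromorphic integrable form
$\eta=\dd t+\sum\eta_a\dd\lambda_a$. By (\ref{eq:inf}), $\eta_a=O(1/t)$
at infinity. Its poles can only come from the zeros of the
$\partial_tG_i$. For small $\lambda$ there are $n_i$ of these in the
$i$-th disc, all close to $t_i$. Let $w(\cdot,\lambda)$ be the monic
polynomial with these $n$ zeros. By Weierstrass preparation, $w$ is
holomorphic in $\lambda$ and $U_i=\partial_tG_i/w$ is a unit. Put
$\Omega=w\eta$. The coefficients $\theta_a=w\eta_a$ are entire in $t$
and are $O(t^{n-1})$, so they lie in $\Pol$.
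\end{proof}

\subsection{Preparation of a foliation.}

Let $\F\in\D(n)$. The leaf through $\infty\in E$ is transverse to $E$,
so it projects to a smooth curve $L$ tangent to $x=0$.

\begin{prop}\label{p:prep}
For any reduced equation $\xi$ of $L$, there is an analytic
$E$-equivalence $\Phi$ from $\F$ to a convergent prepared form such that
$x\circ\Phi=\xi$.
\end{prop}

\begin{proof}
After blow-up, $\xi$ vanishes simply along $E$ and along the leaf
through $\infty$. So $(t,\xi)$ is a coordinate system at each finite
point of $E$. Write first integrals of $\F$ at the points $p_i$ as
$F_i(t,\xi)$, and apply Lemma \ref{l:sew} with $d=1$ and $\lambda=x$.
The resulting form does not vanish at $(t_i,0)$, because $F_i$ is a
submersion. It is therefore a prepared form. Let $\F'$ be its foliation.

At each $p\in E$ we look for a germ of biholomorphism $\Phi_p$ that is
the identity on $E$, sends $\F$ to $\F'$, and satisfies
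$x\circ\Phi_p=\xi$. At $p_i$, take the inverse of
$(t,x)\mapsto(t,\xi)=(\phi_i(t,x),x)$.

Near $E\setminus|T|$, let $\pi$ and $\pi'$ be the projections onto $E$
along the leaves of $\F$ and $\F'$. The requirements become
$\pi'\circ\Phi_p=\pi$ and $x\circ\Phi_p=\xi$. They say that $\Phi_p$
matches the coordinate systems
\[
\begin{array}{ccll}
(t\circ\pi,\ \xi)&\text{and}&(t\circ\pi',\ x)&\text{if }p\neq\infty,\\[4pt]
\Big(u\circ\pi,\ \dfrac{\xi}{u\circ\pi}\Big)&\text{and}&
\Big(u\circ\pi',\ \dfrac{x}{u\circ\pi'}\Big)&\text{if }p=\infty .
\end{array}
\]
In each of these, $E$ is the zero set of the second function. So
$\Phi_p$ exists and is unique for $p\notin|T|$. By this uniqueness, all
the germs, including those at the $p_i$, patch to a biholomorphism
between neighbourhoods of $E$. It descends to $(\C^2,0)$ by Hartogs'
theorem.
\end{proof}

\subsection{Prepared forms with given holonomy.}

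Traces also make sense for a formal prepared form, using first integrals
in $\C[[x,t-t_i]]$.

\begin{prop}\label{p:hol}
Let $f_i$ be holomorphic germs with a zero of order $n_i+1$ at $t_i$.
Let $q:(\C,0)\to\Pol$ be a holomorphic germ with $q_0$ prime to $r$.
There is exactly one formal prepared form $w\,\dd t+q\,\dd x$ with
traces $(f_i)$, and it converges.
\end{prop}

\begin{proof}
\emph{Existence.} Apply Lemma \ref{l:sew} with $\Pol$ itself as
parameter space and
\[
F_i(t,\lambda)=f_i(t)+\lambda(t),\qquad\lambda\in\Pol .
\]
Write the resulting form as
$\Omega=w(t,\lambda)\,\dd t+\Theta_\lambda(\dd\lambda)$, where
$\Theta_\lambda$ is an endomorphism of $\Pol$ depending holomorphically
on $\lambda$. Evaluating $\dd G_i=U_i\Omega$ at $\lambda=0$ in a
direction $e\in\Pol$ gives
\[
U_i\,\Theta_0(e)=f_i'\,\partial_e\phi_i+e\equiv e\pmod{(t-t_i)^{n_i}} .
\]
If $\Theta_0(e)=0$, then $r$ divides $e$, and so $e=0$. Thus
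$\Theta_\lambda$ is invertible for small $\lambda$, and the Cauchy
problem
\begin{equation}\label{eq:ode}
\frac{\dd\lambda}{\dd x}=\Theta_\lambda^{-1}\big(q(x,\cdot)\big),
\qquad\lambda(0)=0
\end{equation}
has a holomorphic solution. The pull-back of $\Omega$ by this solution
is the convergent prepared form $w(t,\lambda(x))\,\dd t+q\,\dd x$. Its
first integrals $G_i(t,\lambda(x))$ restrict to $f_i$ on $E$.

\emph{Uniqueness.} Take any formal solution, with first integrals
$\sum_kx^kF_{i,k}(t)$ such that $F_{i,0}=f_i$. Each of them satisfies
$w\,\partial_xF=q\,\partial_tF$. At order $0$ in $x$ this reads
$rF_{i,1}=q_0f_i'$, which determines $F_{i,1}$ and shows that it is a
unit. At order $k\geq1$ it expresses
\[
(k+1)\,r\,F_{i,k+1}+w_kF_{i,1}
\]
in terms of $q$, $w_1,\ldots,w_{k-1}$ and $F_{i,0},\ldots,F_{i,k}$. This
determines $w_k$ modulo each $(t-t_i)^{n_i}$. Hence it determines
$w_k\in\Pol$, and then the $F_{i,k+1}$.
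\end{proof}

\section{Classification in $\D$.}

\subsection{Finite determinacy.}

\begin{prop}\label{p:det}
Let $\omega^j=w^j\dd t+q^j\dd x$, for $j=0,1$, be convergent prepared
forms with the same holonomy. If $q^0\equiv q^1 \pmod{x^n}$, they are
analytically $E$-equivalent.
\end{prop}

\begin{proof}
Choose common traces, and let $\Omega$ be the form built from them in
Proposition \ref{p:hol}. Solve (\ref{eq:ode}) for
$q^s=q^0+s(q^1-q^0)$. The solution $\lambda(x,s)$ is holomorphic near
$\{0\}\times[0,1]$. Its $n$-jet in $x$ depends only on $q^s$ modulo
$x^n$, so $x^{n+1}$ divides $\partial_s\lambda$. The pull-back of
$\Omega$ by $\lambda(x,s)$ is an integrable form
\[
\widetilde\Omega=w\,\dd t+q^s\,\dd x+g\,\dd s,\qquad
g=\Theta_\lambda(\partial_s\lambda),
\]
where $g$ takes values in $\Pol$ and is divisible by $x^{n+1}$. By the
uniqueness in Proposition \ref{p:hol}, $\widetilde\Omega$ restricts to
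$\omega^0$ on $s=0$ and to $\omega^1$ on $s=1$.

Consider the linear map $(\alpha,\beta)\mapsto\alpha q^s+\beta w$ from
$\Pol\times\Pol$ to the polynomials of degree less than $2n$. It is
invertible for $x=0$, since $q_0$ is prime to $r$, and hence for small
$x$. So $g=\alpha q^s+\beta w$, where $\alpha$ and $\beta$ are
holomorphic in $(x,s)$, take values in $\Pol$, and are divisible by
$x^{n+1}$. The vector field
$Z=\partial_s-\alpha\partial_x-\beta\partial_t$ lies in the kernel of
$\widetilde\Omega$. In the coordinates $(x,y,s)$ it is
\[
Z=\partial_s-\frac{\alpha}{x}\,(x\partial_x+y\partial_y)
-x\beta\,\partial_y .
\]
Since $\alpha$ and $\beta$ have degree less than $n$ in $t=y/x$, the
field $Z-\partial_s$ is holomorphic and vanishes to order at least
$n+1\geq2$ along $x=y=0$. The time-one flow of $Z$ therefore induces a
germ of biholomorphism from $\{s=0\}$ to $\{s=1\}$ that is tangent to
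the identity. By integrability, the flow preserves the foliation defined
by the holomorphic form $x^{n+2}\widetilde\Omega$. So this germ
conjugates $\omega^0$ to $\omega^1$.
\end{proof}

\subsection{Changing the coordinate $x$.}

Let $\Phi$ be a formal $E$-equivalence from a prepared form
$\omega=w\,\dd t+q\,\dd x$ to a prepared form
$\omega'=w'\dd t+q'\dd x$; primes do not denote derivatives here. Both
forms are regular at $\infty\in E$, so $x=0$ is their only smooth formal
separatrix in that direction. Hence $\xi=x\circ\Phi$ is $x$ times a unit
of $\C[[x,y]]$. Viewing $\C[[x,y]]$ inside $\C[t][[x]]$, we get
\[
\xi=x+\sum_{k\geq0}x^{k+1}B_k(t),\qquad \deg B_k\leq k .
\]
Moreover $\tau=(y\circ\Phi)/\xi$ lies in $t+x\,\C[t][[x]]$, and
$\Phi^*\omega'=\mu\,\omega$ with $\mu\in\C[t][[x]]$.

\begin{lem}\label{l:change}
Let $k\geq0$. If $B_j=0$ for all $j<k$, then
\[
q\equiv q'+(k+1)\,x^k\,\overline{B_kq_0'}\pmod{x^{k+1}} .
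\]
\end{lem}

\begin{proof}
Suppose that $\tau\equiv t+x^{j+1}A(t)\pmod{x^{j+2}}$ for some $j\leq k$;
this holds for $j=0$. We compare coefficients in
\[
w'(\xi,\tau)\,\dd\tau+q'(\xi,\tau)\,\dd\xi=\mu\,(w\,\dd t+q\,\dd x)
\]
modulo $x^{j+1}$. The coefficients of $\dd t$ give $w'\equiv\mu w$. As
$w$ and $w'$ are monic of the same degree in $t$, it follows that
$\mu\equiv1$. The coefficients of $\dd x$ then give
\[
q\equiv q'+(j+1)\,x^j\,(rA+q_0'B_j).
\]
In particular $rA+q_0'B_j$ has degree less than $n$. If $j<k$, then
$B_j=0$, so $A=0$ and we may replace $j$ by $j+1$. If $j=k$, the degree
bound says that $rA+q_0'B_k=\overline{B_kq_0'}$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:nf} and \ref{t:inv}.}

\begin{proof}[Proof of Theorem \ref{t:nf}]
By Proposition \ref{p:prep} we may assume that $\F$ is given by a
convergent prepared form. A homothety makes $q_0$ equal to the chosen
generator of $\kappa$. For $k=1,\ldots,n-1$ in turn, decompose
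\[
q_k=c_k+(k+1)\overline{Bq_0},\qquad c_k\in C_k,\quad\deg B\leq k,
\]
and apply Proposition \ref{p:prep} again with
$\xi=x\,(1+x^kB(y/x))$. By Lemma \ref{l:change}, this keeps
$q_0,\ldots,q_{k-1}$ and replaces $q_k$ by $c_k$. At the end $q$ agrees
modulo $x^n$ with an element of $\Q$. Proposition \ref{p:hol} provides a
convergent prepared form $\omega$ with this element as coefficient of
$\dd x$ and with the holonomy of $\F$. By Proposition \ref{p:det}, it is
$E$-equivalent to $\F$.

For uniqueness, write $\omega=w\,\dd t+q\,\dd x$, and let $\Phi$ be a
formal $E$-equivalence from $\omega$ to a prepared form $\omega'$ with
$q'\in\Q$. We have $q_0=q_0'$, so Lemma \ref{l:change} gives $B_0=0$.
Suppose that $B_0=\cdots=B_{k-1}=0$, with $1\leq k\leq n-1$. The lemma
gives
\[
q_k-q_k'=(k+1)\overline{B_kq_0}\in C_k\cap S_k=\{0\}.
\]
Thus $q_k=q_k'$. Also $B_k=0$, because $\deg B_k<n$ and $q_0$ is prime
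to $r$. By induction $q=q'$. Finally, $\Phi$ induces an automorphism of
each ring $\C[[x,t-t_i]]$ that is the identity modulo $x$. So the traces
of $\omega$ are traces of $\omega'$, and $w=w'$ by Proposition
\ref{p:hol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inv}]
Clearly 1 implies 2. If 2 holds, the two foliations have the same $T$
and $\kappa$, and by Theorem \ref{t:nf} the same normal form. This gives
3. If 3 holds, the two normal forms have the same $q$ and common traces.
They coincide by Proposition \ref{p:hol}, which gives 1. The same
proposition realizes every element of $\Rot(T)\times\Q$. The last
assertion follows, since for given $T$ the set $\dv(\F)$ and the line
$\kappa(\F)$ determine each other.
\end{proof}

\subsection{An example where the monomials are not a slice.}
\label{s:example}

Take $n=3$, $w=r=t^3+t$ and $q=1+t+t^2+xt$. This is the element of
$\D(3)$ defined by
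\[
(y^3+x^2y)(x\dd y-y\dd x)+(x^5+x^4y+x^3y^2+x^5y)\,\dd x .
\]
Here $\overline{tq_0}=t^2$, so $S_1=\langle 1+t,\ t^2\rangle$. Suppose
that this germ were formally $E$-equivalent to a form (\ref{eq:CG}),
that is, to a prepared form with $q'=q_0'+c\,xt^2$ and $q_0'(0)=1$.
Lemma \ref{l:change} with $k=0$ would give $B_0=0$ and $q_0'=q_0$. With
$k=1$ it would give $t-ct^2\in S_1$, which is false. So in this
coordinate the germ has no normal form (\ref{eq:CG}). Theorem \ref{t:nf}
applies to it with $C_1=\langle t\rangle$.

\section{Classification in $\Dh$.}

As in \cite{CG}, we conjugate pairs of foliations. The estimates used
there along the common leaves are replaced by a choice of coordinates,
as in Proposition \ref{p:prep}.

\begin{proof}[Proof of Theorem \ref{t:hom}]
The conditions are clearly necessary. For the converse, a linear change
of coordinates reduces us to the case where the automorphism of $E$ is
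the identity. Then $H(\F_1)=H(\F_2)$, and there are radial foliations
$\G_j$ such that $\Tang(\F_j,\G_j)$ is invariant by $\F_j$ and cuts $E$
along the same divisor $D$ for $j=1,2$. Fix $p\in E$ and a coordinate
$z$ of $E$ centred at $p$. Let $a_j$ be the first integral of $\G_j$
that extends $z$.

If $p\in|T|$, choose first integrals $F_j$ of $\F_j$ with the same
trace. At $p$ the foliation $\F_j$ is tangent to $E$ and $\G_j$ is not,
so $(a_j,F_j)$ is a coordinate system.

If $p\notin|T|$, let $b_j$ be the first integral of $\F_j$ that extends
$z$, and take coordinates $(a_j,e)$ with $E=\{e=0\}$. The tangency
divisor is the divisor of $\partial b_j/\partial e$. Its components are
leaves of $\F_j$ that are everywhere tangent to $\G_j$. Near $p$ it is
therefore $\nu\cdot\{a_j=0\}$, where $\nu\geq0$ is the multiplicity of
$p$ in $D$. Integrating in $e$ shows that $b_j-a_j$ is $a_j^\nu e$ times
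a unit. So $\big(a_j,(b_j-a_j)/a_j^{\nu}\big)$ is a coordinate system in
which $E$ is the zero set of the second function.

In both cases, matching the coordinate systems for $j=1$ and $j=2$ gives
a germ at $p$ that is the identity on $E$ and sends $(\F_1,\G_1)$ to
$(\F_2,\G_2)$. For $p\notin|T|\cup|D|$ such a germ is unique, since it
must match the coordinates $(a_j,b_j)$. The germs therefore patch along
$E$ and descend to a conjugacy.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} G. Calsamiglia, \emph{Finite determinacy of dicritical
singularities in $(\C^2,0)$}, Ann. Inst. Fourier 57 (2007).

\bibitem{CG} G. Calsamiglia, Y. Genzmer, \emph{Classification and moduli
spaces of dicritical singularities}, arXiv:1406.6498 (2014). Theorem
numbers and comments refer to this preprint. It was later published as
\emph{Classification of regular dicritical foliations}, Ergodic Theory
Dynam. Systems 37 (2017), a version we have not consulted.

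\bibitem{CS} C. Camacho, P. Sad, \emph{Invariant varieties through
singularities of holomorphic vector fields}, Ann. of Math. 115 (1982),
579--595.

\bibitem{FG} W. Fischer, H. Grauert, \emph{Lokal-triviale Familien
kompakter komplexer Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen
Math.-Phys. Kl. II (1965), 89--94.

\bibitem{JOV} J. A. Jaurez-Rosas, L. Ortiz-Bobadilla, S. M. Voronin,
\emph{Curves of tangencies of foliation pairs and normalizing
transformations}, arXiv:2604.06640 (2026).

\bibitem{Lo} F. Loray, \emph{A preparation theorem for codimension one
foliations}, Ann. of Math. 163 (2006), 709--722; arXiv:math/0402411.

\bibitem{M} J.-F. Mattei, \emph{Modules de feuilletages holomorphes
singuliers I: \'equisingularit\'e}, Invent. Math. 103 (1991), 297--325.

\bibitem{Mo} J. Moser, \emph{On the volume elements on a manifold},
Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{orv} L. Ortiz-Bobadilla, E. Rosales-Gonz\'alez, S. M. Voronin,
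\emph{Rigidity theorems for generic holomorphic germs of dicritic
foliations and vector fields in $(\C^2,0)$}, Mosc. Math. J. 5 (2005),
171--206.

\bibitem{orv1} L. Ortiz-Bobadilla, E. Rosales-Gonz\'alez, S. M. Voronin,
\emph{Analytic normal forms of germs of holomorphic dicritic
foliations}, Mosc. Math. J. 8 (2008), 521--545.

\end{thebibliography}

\end{document}
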